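# Sparsifying Cayley Graphs in Every $\ell_p$ Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every Cayley graph of a finite group $G$ has a spectral sparsifier on $\mathrm{polylog}(|G|)/\varepsilon^2$ reweighted generators. Such a sparsifier also preserves the $p$-energy $\sum_{uv} w_{uv}|f(u)-f(v)|^p$ when $p\le 2$, but it need not do so when $p>2$.

We show that polylogarithmically many generators suffice for every fixed $p>2$. For every finite group and arbitrary weights, an efficient algorithm finds $O_p(\log^{p+6}|G|/\varepsilon^p)$ generators that preserve the $p$-energy of all functions within a factor $1\pm\varepsilon$.

We also prove that both exponents must grow with $p$. The factor $\varepsilon^{-p}$ is necessary on every sufficiently large group, and some abelian Cayley graphs need $(\log|G|)^{p/2-o(1)}$ generators even for constant error.

## 1 Introduction

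A graph sparsifier is a reweighted subgraph with few edges that approximates the original graph. Benczúr and Karger [BK96] constructed sparsifiers that preserve all cuts. Spectral sparsifiers [SS11, BSS12] preserve the Laplacian quadratic form.

For Cayley graphs one can ask for more: the sparsifier should keep or discard whole generators, so that it is again a Cayley graph. Khanna, Putterman and Sudan [KPS24] introduced this problem and solved it over $\mathbb F_2^m$. Hsieh, Lee, Mohanty, Putterman and Zhang [HLMPZ26], and independently Basu, Kothari, Liu and Meka [BKLM26], obtained spectral sparsifiers with $\mathrm{polylog}(|G|)/\varepsilon^2$ generators on every group. For abelian groups, Basu, Kothari, Meka and Tudose [BKMT26] reduced this to $O(\log|G|/\varepsilon^2)$.

Cuts and quadratic forms are the cases $p=1$ and $p=2$ of the *$p$-energy*. Other exponents appear in $p$-spectral clustering [BH09], in $p$-resistances [AvL11], and in algorithms for $\ell_p$ flows [KPSW19].

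Let $S\subseteq G\setminus\{1\}$ be closed under inverses, with weights $w(s)=w(s^{-1})>0$. For $f:G\to\mathbb R$, write
$$
\ell_f(s)=\sum_{x\in G}|f(xs)-f(x)|^p,\qquad \mathcal E_w(f)=\sum_{s}w(s)\,\ell_f(s).
$$

**Definition 1.1.** A $(1\pm\varepsilon)$ *$\ell_p$ sparsifier* of $\mathrm{Cay}(G,S,w)$ is a weighted Cayley graph $\mathrm{Cay}(G,\widetilde S,\widetilde w)$ with $\widetilde S\subseteq S$ such that
$$
\mathcal E_{\widetilde w}(f)\in(1\pm\varepsilon)\,\mathcal E_w(f)\qquad\text{for every } f:G\to\mathbb R .
$$
Its *size* is $|\widetilde S|$.

For $p\le2$, every spectral sparsifier is an $\ell_p$ sparsifier (see Section 2.5). For $p>2$ the implication fails, and the general tools give nothing. Sampling theorems for subspaces of $L_p$ [BLM89, CP15] and for sums of norms [JLLS23] keep a number of terms at least as large as the dimension. Here the dimension is $|G|$, which exceeds the number of generators. This leaves the following question.

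> *For fixed $p>2$, does every Cayley graph have an $\ell_p$ sparsifier of polylogarithmic size?*

We have not seen this question stated in print, and we know of no earlier result on it, even for abelian groups.

### 1.1 Our Results

The answer is yes, on every group and with no restriction on the weights.

**Theorem 1.2.** *Let $p>2$ and $\varepsilon\in(0,1)$. Every weighted Cayley graph of a finite group $G$ has a $(1\pm\varepsilon)$ $\ell_p$ sparsifier of size*
$$
O_p\!\left(\frac{\log^{p+6}|G|}{\varepsilon^{p}}\right).
$$
*Given the multiplication table of $G$, a randomized algorithm finds one with an expected $\mathrm{poly}(|G|)$ real arithmetic operations.*

In particular, the sparsifier approximately preserves the minimum of $\mathcal E_w$ over any fixed set of functions. Examples are the $p$-capacities between vertex sets and the first nontrivial eigenvalue of the $p$-Laplacian. It also handles smaller exponents and other actions of the group.

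**Corollary 1.3.** *The sparsifier of Theorem 1.2 preserves the $q$-energy within a factor $1\pm\varepsilon$ for all $0<q\le p$ simultaneously, on the Cayley graph and on every Schreier graph of $G$ with generators $S$.*

Our second theorem shows that the exponents in Theorem 1.2 have to depend on $p$.

**Theorem 1.4.** *Let $p>2$.*

1. *Let $G$ be any finite group and let $\varepsilon\le 1/10$. Every $(1\pm\varepsilon)$ $\ell_p$ sparsifier of the complete Cayley graph on $G$ has size at least $\min\{(p/(10\varepsilon))^p,\ \varepsilon(|G|-1)/2\}$.*
2. *There are arbitrarily large abelian groups $G$ with an unweighted Cayley graph whose $(1\pm\frac12)$ $\ell_p$ sparsifiers all have size $\Omega_p\big((\log|G|/\log\log|G|)^{p/2}\big)$.*

Thus the exponent of $1/\varepsilon$ in Theorem 1.2 is optimal, and the best exponent of $\log|G|$ is $\Theta(p)$. We do not determine the latter exactly: our bounds place it between $p/2$ and $p+6$.

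### 1.2 Technical Overview

In the spectral case, $\ell_f(s)$ is a quadratic form in $f$, so a matrix Chernoff bound controls all $f$ at once. For $p>2$ we instead write $\ell_f(s)$, up to a small relative error, as a bilinear form in *nonlinear* functions of $f$. The matrix of this form depends on $s$ but not on $f$.

**Splitting a generator in two.** A random walk on $G$ cannot gain more than $\log|G|$ bits of entropy. So within $O(\log|G|)$ steps there is a time at which one further step adds little entropy. At that time, most generators can be written as $s=ab^{-1}$, where the laws of $a$ and $b$ are dominated by those of the walk. This is an entropy form of the subset-product count that bounds the number of important generators in [HLMPZ26, BKLM26]. The entropy estimate itself is standard in the theory of random walks [KV83, BDKY15].

The splitting gives
$$
f(xs)-f(x)=A-B,\qquad A=f(xa)-f(x),\qquad B=f(xsb)-f(xs).
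$$
The terms $A$ and $B$ are displacements of $f$ along a walk of logarithmic length. Their $p$-th moments are therefore at most $O_p(\log^{p/2}|G|)$ times that of a single step.

**Linearizing the $p$-th power.** The cross term $|A|^p+|B|^p-|A-B|^p$ is an integral of products of a function of $A$ and a function of $B$. This representation is expensive when $A$ and $B$ have very different magnitudes. In that case, however, $A-B$ involves almost no cancellation, so the cross term is small *relative to $|A-B|^p$* and can be dropped.

This step needs a splitting into exactly two pieces. Along a longer path, large terms can cancel, and the error from dropping small terms need not be small relative to the true increment.

**Sampling.** After this truncation, a single operator norm bounds the sampling error for every $f$. We sample to replace half of the total weight, and repeat on the rest.

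## 2 Cayley Graph Sparsification in $\ell_p$

Fix $p>2$ and let $n=|G|\ge2$. Logarithms are to base $2$ unless written $\ln$. The symbol $C_p$ denotes constants that depend only on $p$, and $\|\cdot\|$ is the operator norm for matrices and the Euclidean norm for vectors.

We use the notation $\mathcal E_u$ for any nonnegative function $u$ on $G$. A change of variables and Minkowski's inequality give
$$
\ell_f(s^{-1})=\ell_f(s),\qquad \ell_f(ab)^{1/p}\le\ell_f(a)^{1/p}+\ell_f(b)^{1/p}. \tag{1}
$$
In particular, replacing $u(s)$ by $(u(s)+u(s^{-1}))/2$ does not change $\mathcal E_u$, and at most doubles the support of $u$.

### 2.1 Splitting Generators

Let $\pi$ be a probability measure on $G$ with $\pi(s)=\pi(s^{-1})$. Let $\mu_t$ be the law of a product of $t$ independent samples from $\pi$, and put $T=\lceil4\ln n\rceil$.

**Lemma 2.1.** *There is an integer $0\le t<T$ such that the set of $s$ with*
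$$
Z_s:=\sum_{a\in G}\min\{\mu_{t+1}(a),\ \mu_t(s^{-1}a)\}\ \ge\ \tfrac12
$$
*has $\pi$-measure at least $1/2$.*

*Proof.* Write $(s\mu_t)(a)=\mu_t(s^{-1}a)$. Then $\mu_{t+1}=\sum_s\pi(s)\,s\mu_t$, and each $s\mu_t$ has the same entropy as $\mu_t$. Measuring entropy in nats, we get
$$
H(\mu_{t+1})-H(\mu_t)=\sum_s\pi(s)\,\mathrm{KL}(s\mu_t\,\|\,\mu_{t+1}).
$$
Summed over $0\le t<T$, the left side is at most $\ln n$. So for some $t$ it is at most $1/4$.

By Markov's inequality, the divergence is at most $1/2$ on a set of $s$ of measure at least $1/2$. For these $s$, Pinsker's inequality bounds the total variation distance between $s\mu_t$ and $\mu_{t+1}$ by $1/2$. This distance equals $1-Z_s$. ∎

The next lemma is a Markov type inequality of Naor, Peres, Schramm and Sheffield [NPSS06]. We include their forward and backward martingale argument.

**Lemma 2.2.** *Let $\Gamma=(2p\sqrt T)^p$. For $0\le t\le T$ and every $f$, we have $\mathcal E_{\mu_t}(f)\le\Gamma\,\mathcal E_\pi(f)$.*

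*Proof.* The case $t=0$ is trivial. Let $X_0$ be uniform on $G$ and let $X_j=X_{j-1}s_j$, where the $s_j$ are independent samples from $\pi$. This chain is stationary and reversible. Put
$$
\kappa=\|f(X_1)-f(X_0)\|_{L_p},\qquad g(x)=\sum_s\pi(s)\big(f(xs)-f(x)\big).
$$
By Jensen's inequality, $\|g(X_j)\|_{L_p}\le\kappa$. Define
$$
Y_j=f(X_j)-f(X_{j-1})-g(X_{j-1}),\qquad Y_j^*=f(X_{j-1})-f(X_j)-g(X_j).
$$
Both $(Y_1,\dots,Y_t)$ and $(Y_t^*,\dots,Y_1^*)$ are martingale difference sequences, and every term has $L_p$ norm at most $2\kappa$.

Burkholder's inequality [Bur88] states that $\|\sum_j d_j\|_{L_p}\le(p-1)\|(\sum_j d_j^2)^{1/2}\|_{L_p}$ for martingale differences $d_j$ and $p\ge2$. Together with the triangle inequality in $L_{p/2}$, it bounds the $L_p$ norms of $\sum_jY_j$ and $\sum_jY_j^*$ by $2(p-1)\sqrt t\,\kappa$. Moreover,
$$
2\big(f(X_t)-f(X_0)\big)=\sum_jY_j-\sum_jY_j^*+g(X_0)-g(X_t).
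$$
Hence $\|f(X_t)-f(X_0)\|_{L_p}\le(2(p-1)\sqrt t+1)\kappa\le2p\sqrt t\,\kappa$. The lemma follows, since $\mathbb E|f(X_t)-f(X_0)|^p=\mathcal E_{\mu_t}(f)/n$ and $\kappa^p=\mathcal E_\pi(f)/n$. ∎

### 2.2 A Matrix Certificate for the $p$-Energy

Fix $t$ as in Lemma 2.1, and write $\mu=\mu_t$ and $\mu'=\mu_{t+1}$. Call $s$ *splittable* if $Z_s\ge1/2$. For such $s$, define the probability measure
$$
\nu_s(a)=\frac{\min\{\mu'(a),\ \mu(s^{-1}a)\}}{Z_s}.
$$
It satisfies
$$
\nu_s(a)\le2\mu'(a),\qquad \nu_s(a)\le2\mu(s^{-1}a). \tag{2}
$$
We associate three matrices with $s$.

* The matrix $M_s$ has rows indexed by $G\times\operatorname{supp}\mu'$ and columns indexed by $G\times\operatorname{supp}\mu$. Whenever $\nu_s(a)>0$, its entry in row $(x,a)$ and column $(xs,s^{-1}a)$ is $\nu_s(a)/\sqrt{\mu'(a)\mu(s^{-1}a)}$. All other entries are zero.
* The matrix $P_s$ is diagonal, with entries $\nu_s(a)/\mu'(a)$ for $a\in\operatorname{supp}\mu'$.
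* The matrix $Q_s$ is diagonal, with entries $\nu_s(sb)/\mu(b)$ for $b\in\operatorname{supp}\mu$.

Let $R_s=M_s\oplus P_s\oplus Q_s$. It has at most $2n^2$ rows and at most $2n^2$ columns. Each row and each column contains at most one nonzero entry, and by (2) this entry is at most $2$. Thus $\|R_s\|\le2$.

The following is our main technical lemma.

**Lemma 2.3.** *Let $0<\gamma\le1/4$ and $\Lambda=C_p(\log n)^{p/2}\gamma^{1-p/2}$, for a sufficiently large $C_p\ge1$. For every $f$ there are numbers $\hat\ell_f(s)$, indexed by the splittable $s$, with the following properties.*

1. *For every splittable $s$, $|\hat\ell_f(s)-\ell_f(s)|\le\gamma\,\ell_f(s)$.*
2. *For all real coefficients $c_s$,*
$$
\Big|\sum_sc_s\,\hat\ell_f(s)\Big|\le\Lambda\,\Big\|\sum_sc_sR_s\Big\|\,\mathcal E_\pi(f).
$$

*Proof.* **Truncating the cross term.** For $A\in\mathbb R$, let $\chi_A(u)$ equal $1$ if $0<u<A$, equal $-1$ if $A<u<0$, and equal $0$ otherwise. Put
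$$
I(A,B)=p(p-1)\iint\chi_A(u)\,\chi_B(v)\,|u-v|^{p-2}\,du\,dv .
$$
Then
$$
|A-B|^p=|A|^p+|B|^p-I(A,B),
$$
because the two sides agree when $AB=0$ and have the same mixed derivative $\partial_A\partial_B$.

The *level* of $A\ne0$ is the integer $i$ with $2^{i-1}<|A|\le2^i$. Let $h$ be the least integer with $2^h\ge p^24^p/\gamma$. Set $\hat I(A,B)=I(A,B)$ if $A$ and $B$ are nonzero and their levels differ by at most $h$. Otherwise set $\hat I(A,B)=0$. We claim that
$$
|\hat I(A,B)-I(A,B)|\le\gamma\,|A-B|^p. \tag{3}
$$
Since $I(A,B)=0$ when $AB=0$, we may assume that the levels differ by more than $h$. By symmetry, suppose that $B$ has the lower level. Then $|B|\le2^{-h}|A|\le|A|/2$, so $|A|\le2|A-B|$. Therefore
$$
|I(A,B)|\le p^2|A||B|\,(2|A|)^{p-2}\le p^24^p\,2^{-h}|A-B|^p,
$$
which proves (3).

**Definition of $\hat\ell_f$.** Write $D(x,a)=f(xa)-f(x)$. For all $x$, $s$ and $a$,
$$
f(xs)-f(x)=D(x,a)-D(xs,s^{-1}a).
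$$
With the abbreviations $A=D(x,a)$ and $B=D(xs,s^{-1}a)$, define
$$
\hat\ell_f(s)=\sum_{x,a}\nu_s(a)\Big(|A|^p+|B|^p-\hat I(A,B)\Big).
$$
If $\hat I$ is replaced by $I$, this sum equals $\ell_f(s)$, since $\nu_s$ is a probability measure. So (3) gives property 1.

**The first two terms.** Let $\rho=\|\sum_sc_sR_s\|$. Each of the three blocks of $\sum_sc_sR_s$ has norm at most $\rho$. The terms $|A|^p$ contribute
$$
\sum_a\mu'(a)\,\ell_f(a)\,\Big(\sum_sc_sP_s\Big)_{aa}
$$
to $\sum_sc_s\hat\ell_f(s)$. In absolute value this is at most $\rho\,\mathcal E_{\mu'}(f)$. In the same way, substituting $b=s^{-1}a$ and using $Q_s$, the terms $|B|^p$ contribute at most $\rho\,\mathcal E_\mu(f)$. By Lemma 2.2, these two contributions total at most $2\rho\Gamma\,\mathcal E_\pi(f)$.

**The cross term.** For integers $i,j$ and reals $u,v$, define the vectors
$$
F'_{i,u}(x,a)=\sqrt{\mu'(a)}\;\chi_{D(x,a)}(u)\;\mathbf 1[D(x,a)\text{ has level }i],
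$$
$$
F_{j,v}(y,b)=\sqrt{\mu(b)}\;\chi_{D(y,b)}(v)\;\mathbf 1[D(y,b)\text{ has level }j].
$$
They do not depend on $s$. Let $M=\sum_sc_sM_s$. By the definition of $M_s$,
$$
\sum_sc_s\sum_{x,a}\nu_s(a)\,\hat I(A,B)=p(p-1)\sum_{|i-j|\le h}\iint|u-v|^{p-2}\,\big\langle F'_{i,u},\,MF_{j,v}\big\rangle\,du\,dv. \tag{4}
$$

Let $e'_i$ be the sum of $\mu'(a)|D(x,a)|^p$ over the pairs $(x,a)$ for which $D(x,a)$ has level $i$. Define $e_j$ in the same way with $\mu$ in place of $\mu'$. Then $\sum_ie'_i=\mathcal E_{\mu'}(f)$ and $\sum_je_j=\mathcal E_\mu(f)$, and
$$
\|F'_{i,u}\|^2\le2^{-p(i-1)}e'_i,\qquad \|F_{j,v}\|^2\le2^{-p(j-1)}e_j .
$$
The integrand in (4) vanishes unless $|u|\le2^i$ and $|v|\le2^j$. So the integral indexed by $(i,j)$ has absolute value at most
$$
2^{i+1}\,2^{j+1}\,2^{(p-2)(\max\{i,j\}+1)}\cdot\rho\,2^{-p(i+j-2)/2}\sqrt{e'_ie_j}
\;=\;4^p\rho\;2^{(p/2-1)|i-j|}\sqrt{e'_ie_j}.
$$
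For each fixed value of $i-j$, Cauchy–Schwarz and Lemma 2.2 bound the sum of $\sqrt{e'_ie_j}$ by $\Gamma\,\mathcal E_\pi(f)$. Since $p>2$, the remaining geometric series is dominated by its largest terms. Hence (4) is at most
$$
p^24^p\rho\,\Gamma\,\mathcal E_\pi(f)\sum_{|r|\le h}2^{(p/2-1)|r|}\ \le\ C_p\,\rho\,\Gamma\,2^{(p/2-1)h}\,\mathcal E_\pi(f)
$$
in absolute value. Finally, $2^h\le2p^24^p/\gamma$ and $\Gamma\le C_p(\log n)^{p/2}$. This proves property 2. ∎

### 2.3 Sparsifiers for Nearly Uniform Weights

We use the matrix Bernstein inequality in the following form.

**Theorem 2.4** ([Tro15, Theorem 6.1.1]). *Let $Y_1,\dots,Y_k$ be independent random $d_1\times d_2$ matrices with mean zero and $\|Y_i\|\le b$. For all $\tau\ge0$,*
$$
\Pr\Big[\Big\|\sum_iY_i\Big\|\ge\tau\Big]\le(d_1+d_2)\exp\Big(-\frac{\tau^2/2}{kb^2+b\tau/3}\Big).
$$

Given $0<\gamma\le1/4$, set
$$
J=\lfloor\log n\rfloor+2,\qquad \eta=\frac{\gamma}{J\Lambda},\qquad k=\lceil200\,\eta^{-2}\ln n\rceil .
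$$

---

**Algorithm 2.5.** The input is $\mathrm{Cay}(G,S,w)$, with all weights within a factor $2$ of each other. Start with $U=S$ and $\widetilde w=0$. While $U\neq\emptyset$, perform the following round.

1. Let $\pi$ be the probability measure on $U$ proportional to $w$. Choose $t$ as in Lemma 2.1.
2. Let $U_0$ be the set of $s\in U$ such that $s$ or $s^{-1}$ is splittable. For each $s\in U_0$, fix a splittable $\bar s\in\{s,s^{-1}\}$.
3. Sample $s_1,\dots,s_k$ independently from $\pi$ conditioned on $U_0$. Repeat this step until
$$
\Big\|\frac1k\sum_{i=1}^kR_{\bar s_i}-\sum_{s\in U_0}\frac{w(s)}{w(U_0)}R_{\bar s}\Big\|\le\eta .
$$
4. For each $i$, add $w(U_0)/k$ to $\widetilde w(s_i)$. Remove $U_0$ from $U$.

Output the weights $(\widetilde w(s)+\widetilde w(s^{-1}))/2$.

---

**Theorem 2.6.** *Algorithm 2.5 outputs a $(1\pm4\gamma)$ $\ell_p$ sparsifier of size $O_p(\gamma^{-p}\log^{p+4}n)$. Each attempt at step 3 succeeds with probability at least $1/2$.*

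*Proof.* The set $U$ stays closed under inverses, so Lemmas 2.1–2.3 apply in every round.

For step 3, apply Theorem 2.4 to the centered matrices $R_{\bar s_i}-\mathbb E R_{\bar s_i}$, with $b=4$ and $\tau=k\eta$. Since $\eta\le1$, the failure probability is at most
$$
4n^2e^{-k\eta^2/35}\le4n^{-3.7}<\tfrac12 .
$$

By Lemma 2.1, each round removes at least half of the weight of $U$. The initial weight is less than $2n$ times the smallest weight, so there are at most $J$ rounds. The output therefore has size at most
$$
2Jk=O\big(J^3\Lambda^2\gamma^{-2}\log n\big)=O_p\big(\gamma^{-p}\log^{p+4}n\big).
$$

It remains to bound the error. Fix $f$ and a round. Let $u$ be the weight function added in this round, and let $w_0$ be the restriction of $w$ to $U_0$. By property 2 of Lemma 2.3 and the test in step 3,
$$
\Big|\sum_{s\in U_0}\big(u(s)-w_0(s)\big)\,\hat\ell_f(\bar s)\Big|\le\Lambda\,\eta\,w(U_0)\,\mathcal E_\pi(f)\le\frac\gamma J\,\mathcal E_w(f).
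$$
Here we used $w(U_0)\,\pi(s)\le w(s)$. Since $\ell_f(\bar s)=\ell_f(s)$, property 1 now gives
$$
|\mathcal E_u(f)-\mathcal E_{w_0}(f)|\le\gamma\,\mathcal E_u(f)+\gamma\,\mathcal E_{w_0}(f)+\frac\gamma J\,\mathcal E_w(f).
$$
The sets $U_0$ partition $S$, so summing over the rounds yields
$$
|\mathcal E_{\widetilde w}(f)-\mathcal E_w(f)|\le\gamma\,\mathcal E_{\widetilde w}(f)+2\gamma\,\mathcal E_w(f).
$$
For $\gamma\le1/4$, this implies $\mathcal E_{\widetilde w}(f)\in(1\pm4\gamma)\,\mathcal E_w(f)$. ∎

### 2.4 Generalizing to Arbitrary Weights

We use the standard device of grouping generators by weight. The length of a subgroup chain limits the number of groups that matter.

*Proof of Theorem 1.2.* If the claimed bound is at least $n$, we keep every generator. So we may assume that $\varepsilon\ge1/n$. Put
$$
\gamma=\varepsilon/5,\qquad L=\lceil\log(2n^{p+1}/\gamma)\rceil=O_p(\log n).
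$$
For $j\in\mathbb Z$, let $S_j=\{s\in S:2^j\le w(s)<2^{j+1}\}$. Let $H_j$ be the subgroup generated by all generators of weight at least $2^j$. Discard the class $S_j$ if $S_j\subseteq H_{j+L}$.

A discarded generator $s\in S_j$ is a product of at most $n$ generators of weight at least $2^{j+L}$. Each factor $a$ satisfies $\ell_f(a)\le2^{-j-L}\mathcal E_w(f)$. By (1),
$$
w(s)\,\ell_f(s)\le2^{j+1}\,n^p\,2^{-j-L}\,\mathcal E_w(f)\le\frac\gamma n\,\mathcal E_w(f).
$$
The discarded generators therefore carry at most a $\gamma$ fraction of the energy of any $f$.

If $S_j$ is retained, then $H_i\ne H_{i+1}$ for some $j\le i<j+L$. A chain of subgroups has at most $\log n$ strict inclusions, so at most $L\log n$ classes are retained.

Apply Algorithm 2.5 to each retained class and add the results. By Theorem 2.6, the total size is $O_p(\varepsilon^{-p}\log^{p+6}n)$, and the energy is preserved within a factor $1\pm5\gamma=1\pm\varepsilon$.

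The algorithm only computes convolutions on $G$, draws polynomially many samples, and tests the norms of matrices of dimension $O(n^2)$. Its expected cost is polynomial in $n$. ∎

### 2.5 Smaller Exponents and Schreier Graphs

*Proof of Corollary 1.3.* For $z\in\mathbb C$, the integral $\int_0^{2\pi}|\mathrm{Re}(e^{i\theta}z)|^p\,d\theta$ is a fixed positive multiple of $|z|^p$. Hence an $\ell_p$ sparsifier also preserves the $p$-energy of complex-valued functions.

For $0<q<p$, there is a constant $0<c<\infty$ such that
$$
\int_0^\infty|e^{i\xi a}-e^{i\xi b}|^p\,\frac{d\xi}{\xi^{1+q}}=c\,|a-b|^q\qquad\text{for all }a,b\in\mathbb R .
$$
Applying the sparsifier to the functions $e^{i\xi f}$ and integrating over $\xi$ gives the claim for the $q$-energy. With $p=2$, the same argument shows that spectral sparsifiers handle all exponents up to $2$.

Now let $G$ act on a finite set $X$ on the right, and let $f:X\to\mathbb R$. For $y\in X$, put $f_y(g)=f(yg)$. Then
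$$
\sum_{y\in X}\sum_{g\in G}|f_y(gs)-f_y(g)|^q=|G|\sum_{x\in X}|f(xs)-f(x)|^q .
$$
So the $q$-energy on the Schreier graph is a fixed multiple of a sum of $q$-energies on the Cayley graph, and it is preserved as well. ∎

## 3 Lower Bounds for $\ell_p$ Sparsifiers

### 3.1 Dependence on the Error

*Proof of Theorem 1.4, part 1.* Let $S=G\setminus\{1\}$ with unit weights. Suppose that a sparsifier has generating set $B$ of size $k$, and put $\alpha=10\varepsilon/p$. Assume for contradiction that
$$
k\alpha^p<1\qquad\text{and}\qquad k<\varepsilon(n-1)/2 .
$$
Let $V=B\cup\{1\}$ and $r=n-k-1$, and consider the function $f=\mathbf 1_{\{1\}}-\alpha\mathbf 1_B$.

In the sparsifier, the neighbors of the identity are exactly the elements of $B$. Consequently,
$$
\mathcal E_{\widetilde w}(f)=(1+\alpha)^p\,\mathcal E_{\widetilde w}(\mathbf 1_{\{1\}})+\alpha^p\,\mathcal E_{\widetilde w}(\mathbf 1_V).
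$$
In the complete graph,
$$
\mathcal E_w(\mathbf 1_{\{1\}})=2(n-1),\qquad \mathcal E_w(\mathbf 1_V)\ge2kr,\qquad \mathcal E_w(f)=2\big(k(1+\alpha)^p+r+kr\alpha^p\big).
$$
Applying the sparsifier guarantee to these three functions gives
$$
(1-\varepsilon)\big((1+\alpha)^p(n-1)+kr\alpha^p\big)\le(1+\varepsilon)\big(k(1+\alpha)^p+r+kr\alpha^p\big).
$$
We have $(1+\varepsilon)k\le\varepsilon(n-1)$, $k\alpha^p<1$ and $r\le n-1$. Rearranging and dividing by $n-1$, we obtain
$$
(1-2\varepsilon)(1+\alpha)^p\le1+3\varepsilon .
$$
But $(1+\alpha)^p\ge1+10\varepsilon$, and $(1-2\varepsilon)(1+10\varepsilon)\ge1+6\varepsilon$ for $\varepsilon\le1/10$. This is a contradiction. ∎

### 3.2 Dependence on the Group

Nearly orthogonal sign vectors are a standard obstruction to sampling subspaces of $L_p$ for $p>2$. We use them as generators.

*Proof of Theorem 1.4, part 2.* Let $m$ be large, and put $K=\lfloor m^{p/2}/(80\,p^{p/2})\rfloor$. We first find $v_1,\dots,v_K\in\{\pm1\}^m$ such that
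$$
\sum_{j\ne i}|\langle v_i,v_j\rangle|^p\le\frac{m^p}{20}\qquad\text{for every }i. \tag{5}
$$
Sample $2K$ independent uniform sign vectors. Khintchine's inequality gives $\mathbb E|\langle v_i,v_j\rangle|^p\le(pm)^{p/2}$ for $i\ne j$. So for each $i$, the sum over all the other sampled vectors has expectation at most $m^p/40$, and it exceeds $m^p/20$ with probability at most $1/2$. Some outcome therefore has $K$ indices for which this sum is at most $m^p/20$, and we keep those vectors. By (5), no two of them are equal or opposite.

Take $G=\mathbb Z_{4m}^m$ and $S=\{\pm v_1,\dots,\pm v_K\}$, with unit weights. Let $f_i(x)$ be the distance from $\langle v_i,x\rangle$ to $4m\mathbb Z$. For all $j$,
$$
\ell_{f_i}(\pm v_j)\le n\,|\langle v_i,v_j\rangle|^p .
$$
For uniform $x$, the residue $\langle v_i,x\rangle$ is uniform in $\mathbb Z_{4m}$. Adding $m$ to it changes $f_i$ by exactly $m$ whenever the residue lies in $[0,m]\cup[2m,3m]$. Hence $\ell_{f_i}(\pm v_i)\ge nm^p/2$. Together with (5), this gives
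$$
nm^p\le\mathcal E_w(f_i)\le2.1\,nm^p .
$$

Let $\widetilde w$ be a $(1\pm\frac12)$ sparsifier, and put $y_i=\widetilde w(v_i)+\widetilde w(-v_i)$. Its upper bound on $f_i$ gives $y_i\,nm^p/2\le\frac32\cdot2.1\,nm^p$. So $y_i\le7$ for every $i$.

If $y_i=0$ for some $i$, then (5) gives
$$
\mathcal E_{\widetilde w}(f_i)\le\tfrac7{20}\,nm^p<\tfrac12\,\mathcal E_w(f_i),
$$
which violates the lower bound. Thus the sparsifier keeps all $2K$ generators. Since $\log|G|=m\log(4m)$, we have $K=\Omega_p\big((\log|G|/\log\log|G|)^{p/2}\big)$. ∎

**Remark 3.1.** The gap between the exponents $p/2$ and $p$ comes from the sampling step. Lemma 2.2 loses a factor of order $\log^{p/2}|G|$, and Theorem 2.4 squares this loss. We leave open whether $(\log|G|)^{p/2+O(1)}$ generators always suffice for constant error.
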